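\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rs}{\mathbb{R}^N\setminus\{0\}}
\newcommand{\pLap}{(-\Delta_p)^s}
\newcommand{\Dsp}{\mathcal{D}^{s,p}(\mathbb{R}^N)}
\newcommand{\cc}{\mathcal{C}_c^\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dz}{\,\mathrm{d}z}
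\newcommand{\dxy}{\,\mathrm{d}x\,\mathrm{d}y}

\title[A short proof of the optimal decay estimates]{A short proof of the optimal asymptotic exponents for critical Hardy-Sobolev equations with the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\ge2$, $0<s<1$ and $1<p<\frac Ns$, and let $\mu>0$ lie below the Hardy threshold. We consider positive, radially nonincreasing finite-energy solutions $U$ of
\[
\pLap u-\mu\frac{u^{p-1}}{|x|^{sp}}=u^{\frac{Np}{N-sp}-1}\quad\text{in }\R^N.
\]
For $p\ge2$, Biswas and Mukherjee (2026) showed that the optimal exponents of $U$ at the origin and at infinity are the exponents $\gamma_-<\gamma_+$ of the two power solutions of the Hardy equation. We give a short proof of their theorem. It works for all $p>1$ and yields the bound $U\asymp\min\{|x|^{-\gamma_-},|x|^{-\gamma_+}\}$, first obtained by Li, Shen, and Wang (2026). The main tool is a comparison principle in which the supersolution may have infinite energy and no growth relation between the two functions is assumed. Pure powers then serve as upper barriers, and one function is a lower barrier at both ends. The proof uses no Caccioppoli estimate, Moser iteration or regularity theory.
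\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Near its pole and near infinity, a Hardy potential competes with the diffusion on equal terms. It therefore fixes the power laws which positive solutions follow there. This paper gives a direct way of finding these laws for the fractional $p$-Laplacian
\[
\pLap u(x):=\operatorname{P.V.}\int_{\R^N}\frac{J_p(u(x)-u(y))}{|x-y|^{N+sp}}\dy,\qquad J_p(t):=|t|^{p-2}t .
\]
Our standing hypotheses are $N\ge2$, $0<s<1$, $p>1$ and $sp<N$. We put
\[
\gamma^*:=\frac{N-sp}{p},\qquad \gamma_c:=\frac{N-sp}{p-1},\qquad p_s^*:=\frac{Np}{N-sp},
\]
and study the problem
\begin{equation}\label{eq:P}
\pLap u-\mu\frac{u^{p-1}}{|x|^{sp}}=u^{p_s^*-1}\ \text{ in }\R^N,\qquad u>0,\quad u\in\Dsp .
\end{equation}
Away from the origin, $\pLap$ maps $|x|^{-\gamma}$ to $\Phi(\gamma)|x|^{-\gamma(p-1)-sp}$, where the homogeneity function is
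\begin{equation}\label{eq:Phi}
\Phi(\gamma):=\int_{B_1}\big(1-|z|^\gamma\big)^{p-1}\big(1-|z|^{\beta}\big)\frac{|z|^{sp-N}}{|e_1-z|^{N+sp}}\dz,
\qquad \beta:=N-sp-(p-1)\gamma .
\end{equation}
Let $\bar\mu:=\Phi(\gamma^*)$. If $0<\mu<\bar\mu$, then $\Phi$ takes the value $\mu$ at exactly two points of $(0,\gamma_c)$,
\begin{equation}\label{eq:roots}
0<\gamma_-<\gamma^*<\gamma_+<\gamma_c,\qquad \gamma_\pm=\gamma_\pm(\mu).
\end{equation}
These known facts are proved in Section~\ref{sec:Phi} for completeness. The task is to show that solutions of \eqref{eq:P} follow $|x|^{-\gamma_-}$ at the origin and $|x|^{-\gamma_+}$ at infinity.

\subsection{Previous works}
The action of $\pLap$ on powers was computed by Frank and Seiringer \cite{FS08} for $\gamma=\gamma^*$. For general $\gamma$, see Abdellaoui and Bentifour \cite[Lemma~3.1]{AB17} and Del Pezzo and Quaas \cite{DPQ}. Sharp asymptotic bounds were obtained by Xiang \cite{Xia15} for the local analogue of \eqref{eq:P}, by Dipierro, Montoro, Peral, and Sciunzi \cite{DMPS16} for $p=2$, and by Brasco, Mosconi, and Squassina \cite{BMS16} for the extremals with $\mu=0$.

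Biswas and Mukherjee \cite[Theorem~1.5]{BM26} identified $\gamma_\pm$ as the optimal exponents of radially nonincreasing solutions when $p\ge2$. Most of their proof goes into upper bounds with an arbitrarily small loss in the exponent, which they need before they can apply their comparison principle. These bounds come from ground-state substitutions, pointwise coercivity inequalities, weighted Caccioppoli and Sobolev inequalities, and a Moser iteration.

Li, Shen, and Wang \cite{LSW1} then proved two-sided bounds for every $p>1$, without symmetry. Their comparison principle requires both functions to lie in $\Dsp$. They establish local estimates and a preliminary power decay, estimate $\pLap$ on differences of two powers, and construct four barriers, the two upper ones by gluing cut-off profiles to the solution. Radial monotonicity can replace the local estimates in this scheme, but it leaves the other steps in place. Symmetry and exact limits are treated in their sequel \cite{LSW2}.

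No result of \cite{BM26,LSW1,LSW2} is assumed here, but several of our ideas have precedents. Our test functions are those of D\'iaz and Sa\'a \cite{DS87}. Variational proofs of comparison through hidden convexity, which is closely related to Picone's inequality \cite{BF14}, appear in \cite{BPZ22} and, together with the lattice inequality, in \cite[Lemma~2.8]{LSW1}. Our inequality \eqref{eq:trunc} is a version with a potential of the fact that truncation by an excessive function lowers a Dirichlet energy, see \cite[Proposition~3.11]{SZ25}. Comparison of subsolutions of controlled energy with arbitrary positive supersolutions goes back to Agmon \cite{Agm85}, see \cite{PT08} for the $p$-Laplacian. Reaching $\gamma_\pm$ along a sequence of exponents with summable losses is an idea of \cite[Theorem~5.1]{BM26}. Finally, the effect of a distant bump on $\pLap$ is described in \cite[Lemma~2.8]{IMS16}, and such a bump enters the lower barrier at infinity in \cite{LSW1}.

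\subsection{Main result}
We recall the terminology of \cite{BM26}.

\begin{definition}\label{def:opt}
A number $\gamma>0$ is the optimal exponent of a positive function $U$
\begin{enumerate}
\item[\rm(a)] at the origin, if $\limsup_{x\to0}|x|^\gamma U(x)<\infty$, while $\liminf_{x\to0}|x|^\alpha U(x)>0$ for all $\alpha<\gamma$;
\item[\rm(b)] at infinity, if $\limsup_{|x|\to\infty}|x|^\gamma U(x)<\infty$, while $\liminf_{|x|\to\infty}|x|^\alpha U(x)>0$ for all $\alpha>\gamma$.
\end{enumerate}
\end{definition}

The following statement contains \cite[Theorem~1.5]{BM26}, the main theorem of that paper.

\begin{theorem}\label{thm:main}
Assume $p>1$ and $0<\mu<\bar\mu$. For every positive, radially symmetric, nonincreasing weak solution $U\in\Dsp$ of \eqref{eq:P}, there are $c,C>0$ such that
\begin{equation}\label{eq:main}
c\,h(x)\le U(x)\le C\,h(x)\quad\text{for all }x\ne0,\qquad\text{where } h(x):=\min\big\{|x|^{-\gamma_-},|x|^{-\gamma_+}\big\}.
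\end{equation}
In particular, the optimal exponents of $U$ are $\gamma_-$ at the origin and $\gamma_+$ at infinity. Moreover, for $q>0$,
\[
U\in L^q(\R^N)\quad\Longleftrightarrow\quad \frac N{\gamma_+}<q<\frac N{\gamma_-}.
\]
\end{theorem}

\begin{remark}
The estimate \eqref{eq:main} is known from \cite{LSW1}. Our contribution is the proof. Up to null sets, it uses symmetry and monotonicity only through the two properties in Lemma~\ref{lem:radial}. We do not reprove these properties for the general solutions considered in \cite{LSW1}.
\end{remark}

\subsection{Strategy for the optimal asymptotic estimates}
The usual way to compare a subsolution $u$ with a supersolution $w$ is to test the inequality for $w$ with $(u^p-w^p)^+w^{1-p}$. For $u=U$ and $w=A|x|^{-\gamma}$, it is not clear that this function is admissible unless $U/w$ is bounded, and that is what we want to prove. We proceed as follows.
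\begin{enumerate}
\item[(a)] \emph{Comparison through the energy.} We use this test function only when $u$ is Lipschitz with compact support in $\Rs$. If $\pLap w\ge Ww^{p-1}$ with $W\ge0$, the outcome is
\[
\tfrac12\big[\min\{u,w\}\big]_{s,p}^p+\int_{\R^N}W\,(u^p-w^p)^+\dx\le\tfrac12[u]_{s,p}^p .
\]
Neither $u/w$ nor the energy of $w$ appears here. Fatou's lemma therefore extends the inequality to all positive $u\in\Dsp$, and a comparison principle follows.
\item[(b)] \emph{Upper bounds.} For $\gamma_-<\gamma<\gamma_+$, comparison with $A|x|^{-\gamma}$ shows that the supremum of $|x|^\gamma U$ equals its supremum over a compact annulus. On this annulus $\big|\log|x|\big|$ grows at most logarithmically in $1/(\Phi(\gamma)-\mu)$. This keeps the supremum bounded as $\gamma\to\gamma_\pm$.
\item[(c)] \emph{Lower bounds.} After adding a large bump to $h$, we obtain a subsolution of the Hardy equation outside an annulus. The same comparison principle puts a small multiple of it below $U$.
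\end{enumerate}

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:Phi} fixes the notation and proves the properties of $\Phi$ that we need.
\item Section~\ref{sec:comp} contains the comparison principle.
\item Section~\ref{sec:app} derives the upper and lower bounds from it.
\item Section~\ref{sec:proof} concludes the proof of Theorem~\ref{thm:main}.
\end{itemize}

\section{The homogeneity function and its two roots}\label{sec:Phi}

\subsection*{Notations and definitions}
\begin{itemize}
\item We write $a\wedge b:=\min\{a,b\}$, $a\vee b:=\max\{a,b\}$ and $a^+:=a\vee0$. The positive constants $c,C$ may vary, and $f\asymp g$ stands for $cg\le f\le Cg$. Until Section~\ref{sec:proof}, inequalities between functions hold almost everywhere.
\item We set $K(x,y):=|x-y|^{-N-sp}$, $\omega_\gamma(x):=|x|^{-\gamma}$ and $P_s:=p_s^*-p$. Thus $\gamma^*p_s^*=N$ and $\gamma^*P_s=sp$.
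\item The pairing and the energy are
\[
\cA(u,\varphi):=\frac12\iint_{\R^{2N}}J_p\big(u(x)-u(y)\big)\big(\varphi(x)-\varphi(y)\big)K\dxy,\qquad
\cE(u):=\cA(u,u)=\frac12[u]_{s,p}^p .
\]
\item The space $\Dsp:=\{u\in L^{p_s^*}(\R^N):\cE(u)<\infty\}$ is normed by $[\cdot]_{s,p}$. The Sobolev inequality $\|u\|_{L^{p_s^*}}^p\le C\cE(u)$ holds on it, and $\cc(\R^N)$ is dense in it, see \cite{BGV21}. The subspace $\cc(\Rs)$ is dense as well. Indeed, if $\phi,\chi\in\cc(\R^N)$ and $\chi=1$ near $0$, then $\cE\big(\phi\,\chi(\cdot/\eps)\big)=\eps^{N-sp}\cE\big(\phi(\eps\,\cdot)\chi\big)\to0$ as $\eps\downarrow0$.
\item $\cT$ is the set of nonnegative functions in $\Dsp$ with compact support in $\Rs$.
\item $\cX$ is the set of $w\in W^{s,p}_{\rm loc}(\Rs)$ with $\int_{\R^N}|w|^{p-1}(1+|y|)^{-N-sp}\dy<\infty$. It contains $\Dsp$, and it contains $\omega_\gamma$ for $0<\gamma<\gamma_c$. For $w\in\cX$ and $\varphi\in\cT$, the integral $\cA(w,\varphi)$ converges absolutely. This follows from H\"older's inequality when both variables are near $\operatorname{supp}\varphi$, and from the integral condition on $w$ otherwise.
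\item Let $w\in\cX$, and let $f\ge0$ and $D\subset\R^N$ be measurable. We write $\pLap w\le f$ in $D$ if
\[
\cA(w,\varphi)\le\int_{\R^N}f\varphi\dx\quad\text{for every }\varphi\in\cT\text{ which vanishes outside }D.
\]
The relations $\ge$ and $=$ are defined in the same way.
\item A positive $U\in\Dsp$ is a weak solution of \eqref{eq:P} if
\begin{equation}\label{eq:weak}
\cA(U,\varphi)=\int_{\R^N}\big(\mu|x|^{-sp}+U^{P_s}\big)U^{p-1}\varphi\dx
\end{equation}
for all $\varphi\in\cc(\R^N)$. Both sides are continuous in $\varphi\in\Dsp$, by the inequalities of H\"older and Sobolev and the Hardy inequality $\bar\mu\int_{\R^N}|x|^{-sp}|u|^p\dx\le\cE(u)$, $u\in\Dsp$, of \cite[Theorem~1.1]{FS08}. Hence \eqref{eq:weak} holds for all $\varphi\in\cT$.
\end{itemize}

\subsection{Power solutions}
Only the weak form of the power formula is needed, so we do not have to discuss principal values.

\begin{lemma}\label{lem:power}
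For $0<\gamma<\gamma_c$ we have $\pLap\omega_\gamma=\Phi(\gamma)|x|^{-sp}\omega_\gamma^{p-1}$ in $\Rs$.
\end{lemma}

\begin{proof}
Uniformly for $\gamma\in[0,\gamma_c]$ and $0<|z|<1$,
\begin{equation}\label{eq:dom}
0\le\big(1-|z|^\gamma\big)^{p-1}\big(1-|z|^\beta\big)\le C(1-|z|)^p\le C|e_1-z|^p .
\end{equation}
Since $0<sp<p$, the integral \eqref{eq:Phi} converges. For $0<\rho<1$, let $\Phi_\rho$ be the same integral taken over $B_\rho$. Let $K_\rho:=K$ where $|y|<\rho|x|$ or $|x|<\rho|y|$, and $K_\rho:=0$ elsewhere. By rotation and scaling,
\[
\int_{\R^N}J_p\big(\omega_\gamma(x)-\omega_\gamma(y)\big)K_\rho\dy
=\frac{\omega_\gamma(x)^{p-1}}{|x|^{sp}}\int_{\{|z|<\rho\}\cup\{|z|>1/\rho\}}\frac{J_p(1-|z|^{-\gamma})}{|e_1-z|^{N+sp}}\dz ,
\]
and both integrals converge absolutely. For $|z|<\rho$, the last numerator is $-(1-|z|^\gamma)^{p-1}|z|^{\beta+sp-N}$. The inversion $z\mapsto z/|z|^2$ turns the integral over $\{|z|>1/\rho\}$ into an integral over $B_\rho$ with the same denominator and with numerator $(1-|z|^\gamma)^{p-1}|z|^{sp-N}$. So the integral in $z$ equals $\Phi_\rho$. We multiply by $\varphi(x)$, where $\varphi\in\cT$, integrate, and use the symmetry of $K_\rho$ to get
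\[
\frac12\iint_{\R^{2N}}J_p\big(\omega_\gamma(x)-\omega_\gamma(y)\big)\big(\varphi(x)-\varphi(y)\big)K_\rho\dxy
=\Phi_\rho\int_{\R^N}\frac{\omega_\gamma^{p-1}\varphi}{|x|^{sp}}\dx .
\]
The lemma follows by dominated convergence as $\rho\uparrow1$.
\end{proof}

\subsection{Monotonicity}
The next computation, which is the one in \cite[Proposition~2.2]{BM26}, shows that the two roots are simple.

\begin{lemma}\label{lem:roots}
Let $0<\mu<\bar\mu$. Then $\Phi=\mu$ has exactly two solutions $\gamma_\pm$ in $(0,\gamma_c)$, and they satisfy \eqref{eq:roots}. Moreover, $\Phi>\mu$ on $(\gamma_-,\gamma_+)$ and $\Phi'(\gamma_\pm)\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:dom}, $\Phi$ is continuous on $[0,\gamma_c]$, and it vanishes at both endpoints. For $0<r<1$,
\[
\partial_\gamma\big[(1-r^\gamma)^{p-1}(1-r^\beta)\big]=(p-1)\log(1/r)\,(1-r^\gamma)^{p-2}\big(r^\gamma-r^\beta\big).
\]
Locally uniformly in $\gamma\in(0,\gamma_c)$, this is $O((1-r)^p)$ as $r\uparrow1$ and $O(\log(1/r))$ as $r\downarrow0$. So we may differentiate \eqref{eq:Phi} under the integral sign, and $\Phi'(\gamma)$ has the sign of $\beta-\gamma=p(\gamma^*-\gamma)$. All the assertions follow.
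\end{proof}

\section{Truncation and comparison}\label{sec:comp}

\subsection{Two pointwise inequalities}
We need the discrete Picone inequality \cite{FS08,BF14} and the classical lattice inequality.

\begin{lemma}
For $a,b\ge0$ and $c,d>0$,
\begin{gather}
J_p(c-d)\Big(\frac{a^p}{c^{p-1}}-\frac{b^p}{d^{p-1}}\Big)\le|a-b|^p,\label{eq:picone}\\
\big|(a\vee c)-(b\vee d)\big|^p+\big|(a\wedge c)-(b\wedge d)\big|^p\le|a-b|^p+|c-d|^p.\label{eq:lattice}
\end{gather}
\end{lemma}

\begin{proof}
Both inequalities are invariant under $(a,c)\leftrightarrow(b,d)$. In \eqref{eq:picone} we may assume $c>d$. It then follows from the convexity of $t\mapsto t^p$, applied with the weights $\frac dc$ and $\frac{c-d}c$:
\[
\frac{a^p}{c^{p-1}}\le\frac{(b+|a-b|)^p}{c^{p-1}}\le\frac{b^p}{d^{p-1}}+\frac{|a-b|^p}{(c-d)^{p-1}} .
\]
Inequality \eqref{eq:lattice} is an identity if $(a-c)(b-d)\ge0$. Otherwise we may assume $a>c$ and $b<d$. Then $a-d$ and $c-b$ lie in $[c-d,a-b]$, and their sum equals the sum of the endpoints. The convexity of $t\mapsto|t|^p$ gives \eqref{eq:lattice}.
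\end{proof}

\subsection{Comparison principle}
The next proposition is the core of the paper. The function $w$ is a supersolution in all of $\Rs$, and in return nothing is assumed about $\cE(w)$ or about the growth of $u/w$.

\begin{proposition}\label{prop:comp}
Let $D\subset\R^N$ be measurable, and let $V,W$ be finite, nonnegative measurable functions with $V<W$ in $D$. Let $u\in\Dsp$ and $w\in\cX$ be positive, with $1/w\in L^\infty_{\rm loc}(\Rs)$. Assume that
\[
\pLap u\le Vu^{p-1}\ \text{ in }D,\qquad \pLap w\ge Ww^{p-1}\ \text{ in }\Rs,\qquad u\le w\ \text{ in }\R^N\setminus D.
\]
Then $u\le w$ in $\R^N$.
\end{proposition}

\begin{proof}
We choose $\phi_n\in\cc(\Rs)$ converging to $u$ in $\Dsp$ and almost everywhere, and we put $u_n:=|\phi_n|$. Then $u_n\to u$ almost everywhere and $\cE(u_n)\le\cE(\phi_n)\to\cE(u)$. Let $v:=u\wedge w$.

\medskip
\noindent\textbf{Claim 1.} We have
\begin{equation}\label{eq:trunc}
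\cE(v)+\int_{\R^N}W\,(u^p-w^p)^+\dx\le\cE(u).
\end{equation}

Consider
\[
\eta_n:=\frac{(u_n^p-w^p)^+}{w^{p-1}}=\frac{(u_n\vee w)^p}{w^{p-1}}-w .
\]
This function vanishes outside $\operatorname{supp}u_n$. In a neighbourhood of that set, $w$ is of class $W^{s,p}$ and $w\ge\delta_n$ for some $\delta_n>0$. The map $(a,c)\mapsto(a^p-c^p)^+c^{1-p}$ is Lipschitz on $[0,\max u_n]\times[\delta_n,\infty)$. Hence $\eta_n\in\cT$. Writing $\Delta f:=f(x)-f(y)$, we get from \eqref{eq:picone} and then \eqref{eq:lattice} that
\[
J_p(\Delta w)\,\Delta\eta_n\le|\Delta(u_n\vee w)|^p-|\Delta w|^p\le|\Delta u_n|^p-|\Delta(u_n\wedge w)|^p .
\]
We integrate the two outer members against $\frac12K$ and use the inequality for $w$. This gives
\[
\cE(u_n\wedge w)+\int_{\R^N}W\,(u_n^p-w^p)^+\dx\le\cE(u_n\wedge w)+\cA(w,\eta_n)\le\cE(u_n).
\]
Both integrands on the left are nonnegative, so Fatou's lemma proves Claim~1.

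\medskip
\noindent\textbf{Claim 2.} We have
\begin{equation}\label{eq:sub}
\cE(u)-\cE(v)\le\int_{\R^N}V\,(u^p-w^p)^+\dx .
\end{equation}

By Claim~1 and $0<v\le u$, we have $v\in\Dsp$. The partial derivatives of $(a,b)\mapsto b^pa^{1-p}$ are bounded by $p$ in absolute value on the convex set $\{0<b\le a\}$. Therefore
\[
\varphi:=u-\frac{v^p}{u^{p-1}}=\frac{(u^p-w^p)^+}{u^{p-1}}
\]
belongs to $\Dsp$. It satisfies $0\le\varphi\le u$ and vanishes outside $D$. The functions $\varphi_n:=\varphi\wedge u_n$ have bounded energy by \eqref{eq:lattice}. They lie in $\cT$, vanish outside $D$, and converge to $\varphi$ almost everywhere. Thus $\Delta\varphi_n$ is bounded in $L^p(K\dxy)$ and converges to $\Delta\varphi$ almost everywhere, hence weakly. Since $J_p(\Delta u)$ lies in the dual space and $\varphi_n\le\varphi$, the inequality for $u$ gives
\[
\cA(u,\varphi)=\lim_{n\to\infty}\cA(u,\varphi_n)\le\int_{\R^N}Vu^{p-1}\varphi\dx=\int_{\R^N}V\,(u^p-w^p)^+\dx .
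\]
On the other hand, $\cA(u,\varphi)=\cE(u)-\cA(u,v^pu^{1-p})\ge\cE(u)-\cE(v)$ by \eqref{eq:picone}. This proves Claim~2.

\medskip
From \eqref{eq:trunc} and \eqref{eq:sub},
\[
\int_{\{u>w\}}W\,(u^p-w^p)\dx\le\int_{\{u>w\}}V\,(u^p-w^p)\dx ,
\]
and the left-hand side is finite. Since $V<W$ on $\{u>w\}\subset D$, this set has measure zero.
\end{proof}

\section{Application to the Hardy-Sobolev equation}\label{sec:app}
In this section $\mu$, $U$ and $h$ are as in Theorem~\ref{thm:main}. Radial monotonicity supplies the following two properties.

\begin{lemma}\label{lem:radial}
We have $1/U\in L^\infty_{\rm loc}(\Rs)$, and $|x|^{\gamma^*}U(x)\to0$ both as $x\to0$ and as $|x|\to\infty$.
\end{lemma}

\begin{proof}
The first property holds because $U$ is positive and nonincreasing. For the second, monotonicity gives
\[
\big(|x|^{\gamma^*}U(x)\big)^{p_s^*}=|x|^NU(x)^{p_s^*}\le C\int_{\{|x|/2<|y|<|x|\}}U^{p_s^*}\dy .
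\]
The integral tends to $0$ at both ends, since $U\in L^{p_s^*}(\R^N)$.
\end{proof}

\subsection{Characteristic upper bounds}
A single argument covers the origin and infinity.

\begin{proposition}\label{prop:upper}
There is $C>0$ such that $U\le Ch$ in $\R^N$.
\end{proposition}

\begin{proof}
For $\gamma\in(\gamma_-,\gamma_+)$ we put
\[
m(\gamma):=\operatorname*{ess\,sup}_{x\in\R^N}|x|^\gamma U(x),\qquad
\Omega_\gamma:=\Big\{x\ne0:\ \big(|x|^{\gamma^*}U(x)\big)^{P_s}\ge\Phi(\gamma)-\mu\Big\}.
\]

\noindent\textbf{Step 1: the exponents between the roots.}
Let $A>0$. We apply Proposition~\ref{prop:comp} with
\[
u=U,\quad V=\mu|x|^{-sp}+U^{P_s},\qquad w=A\omega_\gamma,\quad W=\Phi(\gamma)|x|^{-sp},\qquad D=\R^N\setminus\Omega_\gamma .
\]
The two differential inequalities hold by \eqref{eq:weak} and Lemma~\ref{lem:power}. Also $V<W$ in $D$, because $\gamma^*P_s=sp$. We conclude that
\begin{equation}\label{eq:max}
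|x|^\gamma U\le A\ \text{ in }\Omega_\gamma\quad\Longrightarrow\quad m(\gamma)\le A .
\end{equation}
Since $\Phi(\gamma)>\mu$, Lemma~\ref{lem:radial} shows that $\Omega_\gamma$ lies in a compact annulus in $\Rs$, and $U$ is bounded there by the estimate in the proof of that lemma. Hence $m(\gamma)<\infty$ for every $\gamma\in(\gamma_-,\gamma_+)$. Taking $\gamma=\gamma^*\pm\theta$ with a small fixed $\theta>0$, we obtain
\begin{equation}\label{eq:gain}
|x|^{\gamma^*}U(x)\le Ce^{-\theta|\log|x||}\quad\text{in }\Rs .
\end{equation}

\noindent\textbf{Step 2: the roots.}
Let $\gamma\in\{\gamma_-,\gamma_+\}$ and $\gamma_k:=\gamma+2^{-k}(\gamma^*-\gamma)$ for $k\ge0$. By Lemma~\ref{lem:roots}, $\Phi(\gamma_k)>\mu$ and $\Phi'(\gamma)\ne0$. So $\Phi(\gamma_k)-\mu\ge c\,2^{-k}$, where from now on the constants do not depend on $k$. Together with \eqref{eq:gain}, this shows that $\big|\log|x|\big|\le Ck$ in $\Omega_{\gamma_k}$ for $k\ge1$. Consequently,
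\[
|x|^{\gamma_k}U\le|x|^{\gamma_k-\gamma_{k-1}}\,m(\gamma_{k-1})\le e^{Ck2^{-k}}m(\gamma_{k-1})\quad\text{in }\Omega_{\gamma_k}.
\]
By \eqref{eq:max}, $m(\gamma_k)\le e^{Ck2^{-k}}m(\gamma_{k-1})$. As $\sum_{k\ge1}k2^{-k}=2$, we get $m(\gamma_k)\le e^{2C}m(\gamma^*)$ for all $k$. Letting $k\to\infty$ gives $|x|^\gamma U\le e^{2C}m(\gamma^*)$ in $\R^N$. This holds for both roots, which is the assertion.
\end{proof}

\subsection{Characteristic lower bounds}
We fix a nonnegative $\zeta\in\cc(\{1<|x|<4\})$ with $\zeta=1$ on $S:=\{2\le|x|\le3\}$, and we put
\[
D_-:=\big\{0<|x|<\tfrac12\big\},\qquad D_+:=\{|x|>8\}.
\]
The next lemma provides one barrier for both regions.

\begin{lemma}\label{lem:barrier}
For large $M\ge1$, the function $\psi:=h+M\zeta$ belongs to $\Dsp$ and satisfies
\[
\pLap\psi\le\mu|x|^{-sp}\psi^{p-1}\quad\text{in }D_-\cup D_+ .
\]
\end{lemma}

\begin{proof}
Since $\gamma_-<\gamma^*<\gamma_+$, both $h^{p_s^*}$ and $|x|^{-sp}h^p$ are integrable. As functions of $|x|$, $h$ is nonincreasing and $|x|^{\gamma_+}h$ is nondecreasing. So $0\le h(x)-h(y)\le h(x)\big(1-(|x|/|y|)^{\gamma_+}\big)$ for $|x|<|y|$, and by scaling
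\[
\cE(h)\le\int_{\R^N}\frac{h^p}{|x|^{sp}}\dx\ \int_{\{|z|>1\}}\frac{(1-|z|^{-\gamma_+})^p}{|e_1-z|^{N+sp}}\dz<\infty .
\]
Thus $\psi\in\Dsp$.

Let $\varphi\in\cT$ vanish outside $D_-\cup D_+$. After splitting $\varphi$ by a smooth cutoff, we may assume that it vanishes outside one of the sets $D_\pm$. With the corresponding sign, let $\omega:=\omega_{\gamma_\pm}$. Then $\psi=\omega$ outside $Y_\pm$, where $Y_-:=\{|y|>1\}$ and $Y_+:=B_4$. The set $Y_\pm$ contains $S$ and has positive distance from $D_\pm$. The integrands of $\cA(\psi,\varphi)$ and $\cA(\omega,\varphi)$ agree unless one variable lies in $D_\pm$ and the other in $Y_\pm$. Hence Lemma~\ref{lem:power} gives
\[
\cA(\psi,\varphi)=\int_{D_\pm}\big(\mu|x|^{-sp}\psi^{p-1}+R\big)\varphi\dx,\qquad
R(x):=\int_{Y_\pm}\big[F_t(\omega(y))-F_t(\psi(y))\big]K(x,y)\dy ,
\]
where $t:=\omega(x)$ and $F_t(a):=J_p(t)-J_p(t-a)$. The function $F_t$ is nonnegative and increasing on $[0,\infty)$, and $\psi\ge M$ on $S$. Therefore
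\begin{equation}\label{eq:R}
R(x)\le\int_{Y_\pm}F_t(\omega(y))K(x,y)\dy-F_t(M)\int_SK(x,y)\dy .
\end{equation}
We show that the right-hand side is negative for large $M$. The constants below depend neither on $x$ nor on $M$.

\smallskip
\noindent\textbf{Case 1: $x\in D_-$.} For $y\in Y_-$ we have $\omega(y)\le1$ and $K(x,y)\asymp|y|^{-N-sp}$. So \eqref{eq:R} gives $R(x)\le CF_t(1)-cF_t(M)$. Now $F_t(a)\asymp a(t+a)^{p-2}$ for all $t,a>0$. Indeed, by homogeneity we may take $t+a=1$, and $F_{1-a}(a)/a$ is continuous and positive on $(0,1]$, with limit $p-1$ at $0$. Since $1\le\frac{t+M}{t+1}\le M$, it follows that
\[
\frac{F_t(M)}{F_t(1)}\ge cM\Big(\frac{t+M}{t+1}\Big)^{p-2}\ge cM^{\min\{1,p-1\}} .
\]
Thus $R<0$ in $D_-$ for large $M$.

\smallskip
\noindent\textbf{Case 2: $x\in D_+$.} Here $t\le1$, so $F_t(a)\le1+a^{p-1}$ and $F_t(M)\ge(M-1)^{p-1}$. For $y\in Y_+$ we have $K(x,y)\asymp|x|^{-N-sp}$. So \eqref{eq:R} gives
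\[
|x|^{N+sp}R(x)\le C\int_{B_4}\big(1+|y|^{-(p-1)\gamma_+}\big)\dy-c(M-1)^{p-1} .
\]
The integral is finite because $(p-1)\gamma_+<N$. Thus $R<0$ in $D_+$ for large $M$.
\end{proof}

We now use the comparison principle with $U$ in the role of the supersolution.

\begin{proposition}\label{prop:lower}
There is $c>0$ such that $U\ge ch$ in $\R^N$.
\end{proposition}

\begin{proof}
Let $\psi$ be as in Lemma~\ref{lem:barrier}. By Lemma~\ref{lem:radial}, there is $c>0$ with $c\psi\le U$ in $\{\frac12\le|x|\le8\}$. We take
\[
u=c\psi,\quad V=\mu|x|^{-sp},\qquad w=U,\quad W=\mu|x|^{-sp}+U^{P_s},\qquad D=D_-\cup D_+ .
\]
Then $V<W$, since $U>0$. The inequality for $u$ holds by Lemma~\ref{lem:barrier} and homogeneity, and the one for $w$ by \eqref{eq:weak}. Proposition~\ref{prop:comp} yields $U\ge c\psi\ge ch$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
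Propositions~\ref{prop:upper} and \ref{prop:lower} give \eqref{eq:main} almost everywhere. Since $U$ is monotone in $|x|$ and $h$ is continuous in $\Rs$, the bounds hold at every $x\ne0$.

We have $h=|x|^{-\gamma_-}$ for $|x|\le1$ and $h=|x|^{-\gamma_+}$ for $|x|\ge1$. So $\gamma_-$ satisfies Definition~\ref{def:opt}(a), and $\gamma_+$ satisfies Definition~\ref{def:opt}(b). Finally, $U\in L^q(\R^N)$ if and only if $h\in L^q(\R^N)$, that is, if and only if $q\gamma_-<N<q\gamma_+$.
\end{proof}

\end{document}
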